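\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of free Berry-Esseen theorems]{A short proof of the operator-valued and multivariate free Berry-Esseen theorems}
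\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the operator-valued and multivariate free Berry-Esseen theorems of Mai and Speicher. On the Hilbert space on which the given free variables already act, we write down an exactly semicircular family whose distance in operator norm from the normalized partial sums is $O(n^{-1/2})$. Both theorems then follow from the resolvent identity. Freeness is used only through its definition.
\end{abstract}

\maketitle

\section{Introduction}

The Berry-Esseen theorem attaches a rate to the classical central limit theorem: under a third moment condition, a normalized sum of $n$ independent, identically distributed, centered variables is within $O(n^{-1/2})$ of its Gaussian limit in the Kolmogorov distance. For free variables, where the limit is semicircular, the same rate was found by Kargin \cite{Kargin} and by Chistyakov and G\"otze \cite{CG}; see \cite{MaeSak} for a recent result under weaker moment assumptions.

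Several non-commuting variables have no joint distribution function. Mai and Speicher \cite{MS}, continuing \cite{Speicher07}, therefore measured the speed of convergence by Cauchy transforms. The purpose of this note is to give a short proof of their two main theorems, which we state in a slightly stronger form. Throughout, $(\cC,\tau)$ is a $C^*$-probability space with $\tau$ faithful. For $a\in\M_m(\C)\otimes\cC$ and $b\in\M_m(\C)$ with $b-a$ invertible, we write
$$G_a(b):=E[(b-a)^{-1}],\qquad\text{where } E:=\id\otimes\tau.$$

\begin{theorem}\label{thm:opval}
Let $X_1,X_2,\dots\in\M_m(\C)\otimes\cC$ be $*$-free with amalgamation over $\M_m(\C)$ and have the same $*$-distribution with respect to $E$. Suppose that $E[X_i]=0$ and $\sup_i\|X_i\|<\infty$. Then
$$S_n:=\frac1{\sqrt n}\sum_{i=1}^nX_i$$
converges in $*$-distribution over $\M_m(\C)$ to an operator-valued semicircular element $s$. There are $\kappa>0$ and $C>0$ such that
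$$\|G_s(b)-G_{S_n}(b)\|\leq\frac{C}{\sqrt n}\,\|b^{-1}\|^2$$
for all $n\geq1$ and all $b\in\GL_m(\C)$ with $\|b^{-1}\|<\kappa$.
\end{theorem}

\begin{theorem}\label{thm:multi}
Let $(x_i^{(1)},\dots,x_i^{(d)})$, $i\in\N$, be free, identically distributed tuples of centered self-adjoint elements of $\cC$, and suppose that $\|x_i^{(k)}\|\leq K$ for all $i$ and $k$. Put
$$\sigma_{k,l}:=\tau(x_i^{(k)}x_i^{(l)}),\qquad \Sigma:=(\sigma_{k,l})_{k,l=1}^d,\qquad S_n^{(k)}:=\frac1{\sqrt n}\sum_{i=1}^nx_i^{(k)}.$$
Then $(S_n^{(1)},\dots,S_n^{(d)})$ converges in distribution to a semicircular family $(s_1,\dots,s_d)$ of covariance $\Sigma$. For every non-commutative polynomial $p$ there are $R>0$ and $C>0$ such that $P_n:=p(S_n^{(1)},\dots,S_n^{(d)})$ and $P:=p(s_1,\dots,s_d)$ satisfy
$$|G_P(z)-G_{P_n}(z)|\leq\frac{C}{\sqrt n\,|z|^2}\qquad\text{for all $n\geq1$ and $|z|>R$.}$$
\end{theorem}

The $X_i$ and $p$ need not be self-adjoint, and $\tau$ need not be a trace. In \cite{MS} the two bounds are $C\|b\|/\sqrt n$ and $C/\sqrt n$. They are proved there for large $n$, and the first one under the further restriction $\|b\|\,\|b^{-1}\|<c$ for some $c>1$. These statements follow from the ones above, because $\|b^{-1}\|^2\leq\|b^{-1}\|^3\|b\|\leq\kappa^3\|b\|$ and $|z|^{-2}<R^{-2}$.

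The original proof shows that $G_{S_n}$ almost solves the equation which characterizes $G_s$, and then uses the Earle-Hamilton fixed point theorem to compare the two functions. It also needs a norm inequality for free sums \cite{Junge} and, for polynomials, the linearization trick. Banna and Mai \cite{BM} later treated self-adjoint variables on the whole upper half-plane, by the Lindeberg replacement method together with linearization. Closest to this note is the work of Jekel and Liu \cite[Section 8]{JL}. They obtain operator-valued central limit estimates, for a large class of independences, by coupling: they realize the laws to be compared on a common Hilbert module, built by a product construction, and compare the resulting operators in norm.

We follow Jekel and Liu in comparing operators rather than transforms, and we claim no novelty for the existence of a coupling. Our point is that no new space and no new random variables have to be constructed. A semicircular family close to the sums is given by a one-line formula, \eqref{eq:V} below, on the GNS space of the given variables.

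\begin{theorem}\label{thm:norm}
In the situation of Theorem \ref{thm:multi}, assume that the $x_i^{(k)}$ generate $\cC$ as a unital $C^*$-algebra. Let $\cC$ act on its GNS space $\cH$ with cyclic vector $\xi$, and put $\omega:=\langle\,\cdot\,\xi,\xi\rangle$. For each $n\geq1$ there is a semicircular family $(T_n^{(1)},\dots,T_n^{(d)})$ of covariance $\Sigma$ in $(B(\cH),\omega)$ such that
$$\|T_n^{(k)}\|\leq2K\quad\text{and}\quad\|S_n^{(k)}-T_n^{(k)}\|\leq\frac{3K}{\sqrt n}\qquad\text{for $k=1,\dots,d$.}$$
\end{theorem}

The proof splits each variable into a creation part, an annihilation part and a diagonal part. This is Voiculescu's device for bounding the norm of a free sum \cite{V86}; see also \cite{Junge}. That the creation part of a normalized sum behaves asymptotically like a creation operator on Fock space is familiar from the method of quantum decomposition \cite{HO}. What we add is that one correction term, borrowed from the $(n+1)$-st variable, makes the Fock space relations hold exactly. The argument needs no fixed point theorem, replacement scheme, free cumulants or linearization. The central limit theorem itself and the boundedness of the sums are obtained on the way.

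Sections \ref{sec:semi} and \ref{sec:cauchy} each recall, with proof, one standard lemma, on creation operators and on Cauchy transforms respectively. In Section \ref{sec:clt} we prove Theorem \ref{thm:norm} and deduce Theorems \ref{thm:opval} and \ref{thm:multi}.

\section{Semicircular families and creation operators}\label{sec:semi}

We write $\NC_2(r)$ for the set of non-crossing pairings of $\{1,\dots,r\}$.

\begin{definition}
Self-adjoint elements $s_1,\dots,s_d$ of a $C^*$-probability space $(\cD,\varphi)$ form a \textbf{semicircular family of covariance} $\Sigma=(\sigma_{k,l})$ if, for all $r$ and all $k_1,\dots,k_r$,
\begin{equation}\label{eq:wick}
\varphi(s_{k_1}\cdots s_{k_r})=\sum_{\pi\in\NC_2(r)}\ \prod_{\{u<v\}\in\pi}\sigma_{k_u,k_v}.
\end{equation}
\end{definition}

Given such a family and $a_1,\dots,a_d\in\M_m(\C)$, the element $s=\sum_ka_k\otimes s_k$ is \textbf{operator-valued semicircular}. Indeed, multiplying out and using \eqref{eq:wick} writes each $\M_m(\C)$-valued $*$-moment of $s$ as the sum, over non-crossing pairings, of the nested covariance maps
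$$b\mapsto\sum_{k,l}\sigma_{k,l}\,a_k^{\varepsilon}\,b\,a_l^{\varepsilon'},\qquad\varepsilon,\varepsilon'\in\{1,*\},$$
and this is the defining property (cf.\ \cite{Speicher98}).

The next lemma is Voiculescu's description of semicircular families by creation operators \cite{V85}; see also \cite{NS}.

\begin{lemma}\label{lem:wick}
Let $\xi$ be a unit vector in a Hilbert space $\cH$, and let $V_1,\dots,V_d\in B(\cH)$ satisfy
\begin{equation}\label{eq:relations}
V_k^*\xi=0\quad\text{and}\quad V_k^*V_l=\sigma_{k,l}1\qquad\text{for all $k,l$.}
\end{equation}
Then the operators $V_k+V_k^*$ form a semicircular family of covariance $(\sigma_{k,l})$ with respect to $\omega=\langle\,\cdot\,\xi,\xi\rangle$.
\end{lemma}

\begin{proof}
Expand $(V_{k_1}+V_{k_1}^*)\cdots(V_{k_r}+V_{k_r}^*)$ into $2^r$ words. In each word, replace adjacent pairs $V_k^*V_l$ by $\sigma_{k,l}$ for as long as possible. If a non-empty word remains, it begins with some $V_k$ or ends with some $V_k^*$, so $\omega$ vanishes on it. Reading $V^*$ as an opening and $V$ as a closing bracket, we see that the words which cancel completely are the correctly matched bracket sequences. These correspond bijectively to the pairings $\pi\in\NC_2(r)$, and each contributes the product in \eqref{eq:wick}.
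\end{proof}

\section{Matrix-valued Cauchy transforms near infinity}\label{sec:cauchy}

Let $(\cD,\varphi)$ be a $C^*$-probability space, with $\varphi$ not necessarily faithful. We again write $E$ for the contraction $\id\otimes\varphi$ on $\M_m(\C)\otimes\cD$, and define $G_a$ as in the introduction.

\begin{lemma}\label{lem:cauchy}
Let $a,a'\in\M_m(\C)\otimes\cD$ have norm at most $M$, where $M>0$, and let $b\in\GL_m(\C)$ satisfy $\|b^{-1}\|\leq\frac1{2M}$. Then $b-a$ and $b-a'$ are invertible, and
\begin{gather}
G_a(b)=\sum_{r\geq0}E[(b^{-1}a)^r]\,b^{-1},\label{eq:series}\\
\|G_a(b)-G_{a'}(b)\|\leq4\,\|b^{-1}\|^2\,\|a-a'\|.\label{eq:lipschitz}
\end{gather}
\end{lemma}

\begin{proof}
Since $\|b^{-1}a\|\leq\frac12$, the series $\sum_{r\geq0}(b^{-1}a)^rb^{-1}$ converges to $(b-a)^{-1}$, and its sum has norm at most $2\|b^{-1}\|$. The same holds for $a'$. Now apply $E$ to this series and to the resolvent identity
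\[
(b-a)^{-1}-(b-a')^{-1}=(b-a)^{-1}(a-a')(b-a')^{-1}.\qedhere
\]
\end{proof}

\section{The free central limit theorem in operator norm}\label{sec:clt}

\subsection{Setting and the basic projections}

Let the $x_i^{(k)}$ be as in Theorem \ref{thm:multi}, and let $\cC_i$ be the unital $*$-algebra generated by $x_i^{(1)},\dots,x_i^{(d)}$. We may replace $\cC$ by the $C^*$-algebra generated by all the $\cC_i$, as this changes neither norms nor Cauchy transforms. Let $\cH$ be the completion of $\cC$ for the inner product $\langle y,y'\rangle=\tau(y'^*y)$, and let $\xi:=1\in\cH$. Since $\tau$ is faithful, left multiplication identifies $\cC$ with a $C^*$-subalgebra of $B(\cH)$. The state $\omega=\langle\,\cdot\,\xi,\xi\rangle$ extends $\tau$.

A \textbf{reduced word} is a product $c_1\cdots c_r$, $r\geq1$, of centered elements $c_j\in\cC_{i_j}$ with $i_j\neq i_{j+1}$ for all $j<r$. We say that it \textbf{starts with} $i_1$. Freeness means that $\tau$ vanishes on reduced words. Let $Q_i$ be the orthogonal projection onto the closed span in $\cH$ of the reduced words which start with $i$, and put $Q_i^\perp:=1-Q_i$.

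\begin{lemma}\label{lem:proj}
The projections $Q_i$ are mutually orthogonal and annihilate $\xi$. Moreover,
\begin{equation}\label{eq:compress}
Q_i^\perp\,c\,Q_i^\perp=\tau(c)\,Q_i^\perp\qquad\text{for all $c\in\cC_i$.}
\end{equation}
\end{lemma}

\begin{proof}
If $v$ and $w$ are reduced words which start with different indices, then $v^*w$ is reduced, so $\tau(v^*w)=0$. Also $\tau(w)=0$. This proves the first sentence.

The span of $1$ and the reduced words is invariant under left multiplication by every $c\in\cC_i$. To see this, split $cc_1$ into a scalar and a centered part if the word $c_1\cdots c_r$ starts with $i$, and split $c$ itself otherwise. So this span is dense in $\cH$. Consequently $Q_i^\perp\cH$ is the closed span of $1$ and the reduced words which start with an index other than $i$. Left multiplication by $c-\tau(c)1$ turns each of these into a reduced word which starts with $i$. Hence $Q_i^\perp(c-\tau(c)1)Q_i^\perp=0$.
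\end{proof}

\subsection{Proof of Theorem \ref{thm:norm}}

Fix $n$ and put $Q:=Q_1+\dots+Q_n$. The projections
$$F_1:=Q_1^\perp,\quad\dots,\quad F_n:=Q_n^\perp,\quad F_{n+1}:=Q$$
satisfy $F_i\leq Q_i^\perp$ for all $i\leq n+1$, and $F_1+\dots+F_{n+1}=n1$. Define
\begin{equation}\label{eq:V}
V_k:=\frac1{\sqrt n}\sum_{i=1}^{n+1}x_i^{(k)}F_i,\qquad T_n^{(k)}:=V_k+V_k^*.
\end{equation}
Since $x_i^{(k)}$ is centered, \eqref{eq:compress} shows that the range of $x_i^{(k)}F_i$ lies in $Q_i\cH$. These spaces are orthogonal to $\xi$ and to each other. Therefore $V_k^*\xi=0$ and, by \eqref{eq:compress} again,
$$V_k^*V_l=\frac1n\sum_{i=1}^{n+1}F_i\,x_i^{(k)}x_i^{(l)}F_i=\frac{\sigma_{k,l}}n\sum_{i=1}^{n+1}F_i=\sigma_{k,l}1.$$
By Lemma \ref{lem:wick}, the $T_n^{(k)}$ form a semicircular family of covariance $\Sigma$. Also $\|T_n^{(k)}\|\leq2\|V_k\|=2\sqrt{\sigma_{k,k}}\leq2K$.

Because $Q_i^\perp x_i^{(k)}Q_i^\perp=0$, we have
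$$x_i^{(k)}=x_i^{(k)}Q_i^\perp+Q_i^\perp x_i^{(k)}+Q_ix_i^{(k)}Q_i.$$
Summing over $i\leq n$ and comparing with \eqref{eq:V} gives
$$\sqrt n\,\big(S_n^{(k)}-T_n^{(k)}\big)=\sum_{i=1}^nQ_ix_i^{(k)}Q_i-x_{n+1}^{(k)}Q-Qx_{n+1}^{(k)}.$$
The sum on the right is block diagonal, so its norm is at most $K$. Each of the other two terms also has norm at most $K$. \qed

\subsection{Application to Cauchy transforms}

We treat both Berry-Esseen theorems at once by allowing matrix coefficients. Write $\mathbf S_n$ and $\mathbf T_n$ for the tuples $(S_n^{(k)})_{k=1}^d$ and $(T_n^{(k)})_{k=1}^d$. Let $\mathbf s=(s_1,\dots,s_d)$ be any semicircular family of covariance $\Sigma$, in any $C^*$-probability space. One exists by Theorem \ref{thm:norm}.

\begin{corollary}\label{cor:poly}
For every $p\in\M_m(\C)\otimes\C\langle t_1,\dots,t_d\rangle$ there are $L>0$ and $M>0$ such that, for all $n\geq1$,
\begin{equation}\label{eq:moments}
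\|E[p(\mathbf s)]-E[p(\mathbf S_n)]\|\leq\frac L{\sqrt n}
\end{equation}
and, for all $b\in\GL_m(\C)$ with $\|b^{-1}\|\leq\frac1{2M}$,
\begin{equation}\label{eq:transforms}
\|G_{p(\mathbf s)}(b)-G_{p(\mathbf S_n)}(b)\|\leq\frac{4L}{\sqrt n}\,\|b^{-1}\|^2.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:norm}, all $S_n^{(k)}$ and $T_n^{(k)}$ have norm at most $5K$. So there is a bound $M>0$, independent of $n$, for the norms of $p(\mathbf S_n)$, $p(\mathbf T_n)$ and $p(\mathbf s)$. Changing one factor at a time, we see that the values of a monomial of degree $g\geq1$ at $\mathbf S_n$ and at $\mathbf T_n$ differ in norm by at most $g(5K)^{g-1}\cdot3K/\sqrt n$. Hence
\begin{equation}\label{eq:polynorm}
\|p(\mathbf T_n)-p(\mathbf S_n)\|\leq\frac L{\sqrt n}
\end{equation}
with $L$ independent of $n$. The tuples $\mathbf T_n$ and $\mathbf s$ have the same moments. Thus $E[p(\mathbf s)]=E[p(\mathbf T_n)]$ and, by \eqref{eq:series}, $G_{p(\mathbf s)}(b)=G_{p(\mathbf T_n)}(b)$. Now \eqref{eq:moments} follows from \eqref{eq:polynorm}, and \eqref{eq:transforms} follows from \eqref{eq:polynorm} and \eqref{eq:lipschitz}, applied with $\cD=B(\cH)$.
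\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Take $m=1$ in Corollary \ref{cor:poly}. Then \eqref{eq:moments} gives the convergence in distribution, and \eqref{eq:transforms} gives the estimate, with $R=2M$ and $C=4L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opval}]
List the real and imaginary parts of the entries of $X_i$ as $x_i^{(1)},\dots,x_i^{(d)}$, where $d=2m^2$. These elements are self-adjoint, centered and uniformly bounded, and
$$X_i=\sum_{k=1}^da_k\otimes x_i^{(k)}$$
with matrices $a_k$ that do not depend on $i$. In terms of the matrix units $e_{u,v}$, the entries of $X_i$ are given by
$$1\otimes(X_i)_{u,v}=\sum_{r=1}^me_{r,u}\,X_i\,e_{v,r}.$$
So $1\otimes x_i^{(k)}$ lies in the $*$-algebra $\cX_i$ generated by $\M_m(\C)$ and $X_i$, and it is given by the same expression in $X_i$ and $X_i^*$ for every $i$. The $\cX_i$ are free with respect to $E$, the $X_i$ have the same $*$-distribution, and $E[1\otimes c]=\tau(c)1$ for $c\in\cC$. Hence the tuples $(x_i^{(k)})_{k=1}^d$ are free and identically distributed with respect to $\tau$, and Corollary \ref{cor:poly} applies to them.

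Put $p:=\sum_ka_k\otimes t_k$. Then $p(\mathbf S_n)=S_n$, and $s:=p(\mathbf s)$ is operator-valued semicircular by Section \ref{sec:semi}. Every word in $S_n$, $S_n^*$ and constant matrices is a polynomial in $\mathbf S_n$ with matrix coefficients, so \eqref{eq:moments} shows that $S_n$ converges to $s$ in $*$-distribution. Finally, \eqref{eq:transforms} is the asserted estimate, with $\kappa=\frac1{2M}$ and $C=4L$. By \eqref{eq:series}, it also holds for any other realization of the limit, once $M$ is chosen to bound its norm.
\end{proof}

\subsection{Estimates up to the real axis}

For self-adjoint polynomials the argument is not confined to a neighborhood of infinity. If $p$ in Theorem \ref{thm:multi} is self-adjoint, then $P$ and $p(\mathbf T_n)$ are bounded self-adjoint operators with the same moments, and so they have the same spectral distribution. The resolvent of a self-adjoint operator at $z$ has norm at most $1/|\Im z|$. Thus \eqref{eq:polynorm} and the resolvent identity give
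$$|G_P(z)-G_{P_n}(z)|\leq\frac{L}{\sqrt n\,(\Im z)^2}\qquad\text{for all $n\geq1$ and $\Im z>0$.}$$
For the passage from half-plane estimates to the L\'evy and Kolmogorov distances we refer to \cite{BM}. That paper also has bounds in terms of low moments, whereas our constants, like those of \cite{MS}, depend on the operator norms of the variables.

\end{document}
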